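\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Determinantal addition formulae]{Determinantal Addition Formulae for Cyclic Curves of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the three-term addition formula for the $\sigma$-function of a purely trigonal curve from genus three to every genus $g$, in closed form: the right hand side is a $g\times g$ determinant of explicit polynomials in the $\wp$-functions. This is a special case of a formula for all cyclic $(n,s)$-curves and any number of variables. We also prove a version for every Galois cover of the projective line, and show that the Ceresa cycle obstructs a determinant of the same kind for the two-term addition formula.
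\end{abstract}

\maketitle

\section*{Introduction}

Some addition formulae for the $\sigma$-function hold on every curve, while others come from an automorphism. Both kinds are visible in genus one. The Weierstrass functions always satisfy
\begin{equation}\label{two}
-\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=\wp(u)-\wp(v),
\end{equation}
and when $g_2=0$ they also satisfy, with $\zeta=e^{2\pi\sqrt{-1}/3}$,
\begin{equation}\label{three}
\frac{\sigma(u+v)\sigma(u+\zeta v)\sigma(u+\zeta^2v)}{\sigma(u)^3\sigma(v)^3}
=-\tfrac12\big(\wp'(u)+\wp'(v)\big).
\end{equation}
The two main theorems of Eilbeck, Enolski, Matsutani, \^Onishi and Previato \cite{eemop} carry (\ref{two}) to the general $(3,4)$-curve and (\ref{three}) to the purely trigonal $(3,4)$-curve. The right hand sides were found by computer, from a basis of Abelian functions and the expansion of $\sigma$. Those authors asked for the algebraic structure which would extend the formulae to higher genus, and pointed to the hyperelliptic Pfaffian formula of Buchstaber, Enolskii and Leykin \cite{bel97} as a model.

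Further cases have since been computed one at a time. England \cite{en11} found the three-term formula in genus four. Eilbeck, Matsutani and \^Onishi \cite{emo11} gave a five-term formula in genus two and several formulae in genus one, and Eilbeck, England and \^Onishi \cite{eeo11} gave a four-term and a three-variable formula in genus three. The method needs a basis of a space of dimension $n^g$ for an $n$-term formula; see England and Athorne \cite{ea12} for this problem. There are also determinant formulae of Frobenius--Stickelberger type, in which the arguments are built from points of the curve, due among others to \^Onishi \cite{on09}, Nakayashiki \cite{na10}, and Ayano and Nakayashiki \cite{an13}. In Fay's identity \cite{fa73} and in the recent formula of Hesketh \cite{he26}, one argument is unrestricted. We know of no closed form of (\ref{three}) in arbitrary genus.

Here we answer the question of \cite{eemop} for the three-term formula. For the purely trigonal $(3,s)$-curve, of genus $g=s-1$, we obtain
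\begin{equation}\label{trig}
\frac{\sigma(u+v)\sigma(u+[\zeta]v)\sigma(u+[\zeta^2]v)}{\sigma(u)^3\sigma(v)^3}
=(-1)^{\lfloor s(s+1)/6\rfloor}\zeta^g
\det\big[e_{a,b+1}-\zeta e_{a+1,b}\big]_{a,b=1}^g,
\end{equation}
where
\[
\sum_{a,b}e_{ab}\,z^az'^b=\exp\big(G_u(z,z')+G_v(z,\zeta^2z')\big)
\]
and the series $G_u$, given in (\ref{G}), is linear in the $\wp$-functions of $u$. Our first main theorem (Theorem \ref{main1}) gives such a determinant for every cyclic $(n,s)$-curve and any number of unrestricted variables. The second (Theorem \ref{main2}) applies to any curve with a finite group of automorphisms whose quotient is $\PP^1$. This condition is necessary for the left hand side to be periodic. In that generality the entries are theta quotients which involve auxiliary points.

The underlying idea is to use the method of Fay's determinant identity on the reducible curve $C\times_{\PP^1}C$, with a line bundle which is an iterated extension of line bundles of degree $g-1$ on the components. The cohomological view of Fay's identity is that of Raina \cite{ra89}, and the use of Laurent expansions at infinity is that of Segal and Wilson \cite{sw85}. The trivialization of a direct image on $\PP^1$ by the Szeg\H{o} kernel appears in Korotkin's work \cite{ko01}.

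One would like the same for the two-term formula on a non-hyperelliptic curve. Theorem \ref{nogo} shows that a determinant of our kind can then exist only if the Ceresa cycle is torsion, which fails already for $y^3=x^4+x^2+1$. We do not know whether the two-term formula of a trigonal curve can be written as a Pfaffian.

Sections \ref{curves} and \ref{sigma} fix the notation and recall what we need about $\sigma$ and the Szeg\H{o} kernel. The matrix is introduced in Section \ref{matrix}, and the divisor of its determinant is found in Section \ref{zeros}. Section \ref{add1} contains the first main theorem, which we specialize to (\ref{trig}) in Section \ref{pure}. Galois covers are treated in Section \ref{add2}, and the two-term formula in Section \ref{twoterm}.

\tableofcontents

\section{Cyclic $(n,s)$-curves}\label{curves}

Let $n,s\ge2$ be coprime integers, in either order of size. Let $C$ be a non-singular curve
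\begin{equation}\label{curve}
y^n=x^s+\mu_nx^{s-1}+\mu_{2n}x^{s-2}+\cdots+\mu_{ns},
\end{equation}
completed by one point $\infty$. Its genus is $g=(n-1)(s-1)/2$. We use the local parameter $z$ at $\infty$ for which $x=z^{-n}$ and $y=z^{-s}(1+O(z^n))$.

Let $1=w_1<\cdots<w_g$ be the gaps at $\infty$. The differentials $-x^ay^b\,dx/(ny^{n-1})$ with $an+bs\le 2g-2$ form a basis $\omega=(\omega_1,\dots,\omega_g)$ of the holomorphic differentials. We order them so that
\[
\omega_i=z^{w_i-1}\big(1+O(z^n)\big)dz,
\]
which is opposite to the order in \cite{eemop}. Put $I(z)=\int_0^z\omega\in\CC^g$. We write $\Lambda$ for the period lattice, $J=\CC^g/\Lambda$ for the Jacobian, and $\Theta\subset J$ for the Abel image of $\mathrm{Sym}^{g-1}C$ with base point $\infty$. The divisor $\Theta$ is irreducible, and no non-zero translation of $J$ preserves it.

Let $\zeta=e^{2\pi\sqrt{-1}/n}$. The automorphism $[\zeta]:(x,y)\mapsto(x,\zeta^{-s}y)$ sends $z$ to $\zeta z$, and acts on $\CC^g$ by
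\[
[\zeta]u=(\zeta^{w_1}u_1,\dots,\zeta^{w_g}u_g).
\]
No gap is divisible by $n$, so $\sum_{j=0}^{n-1}[\zeta^j]=0$.

\begin{definition}
The \emph{weights} of $z$, $u_i$ and $\mu_j$ are $1$, $w_i$ and $-j$, respectively.
\end{definition}

Let $\lambda$ be the partition with $\lambda_i=w_{g+1-i}-g+i$. It is self-conjugate, of size $|\lambda|=(n^2-1)(s^2-1)/24$, and its Frobenius coordinates are the numbers $w_i-g$ with $w_i\ge g$. The Schur function $s_\lambda$ involves only the power sums $p_{w_i}$ \cite{bel99}. We regard it as a polynomial in $u$ by putting $p_{w_i}=w_iu_i$.

\section{The $\sigma$-function and the Szeg\H{o} kernel}\label{sigma}

The function $\sigma(u)$ is a Riemann theta function with characteristic, multiplied by a constant and by $e^{q(u)}$ for a certain quadratic form $q$. If $E$ is the prime form, Klein's fundamental $2$-form is
\[
\Omega=d_zd_{z'}\log\big(e^{q(I(z)-I(z'))}E(z,z')\big)
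=\Big(\frac1{(z-z')^2}+B(z,z')\Big)dz\,dz'.
\]
We quote the following from Nakayashiki \cite{na10}. When $s<n$, his results are applied with $x$ and $y$ interchanged.

\begin{lemma}\label{known}
{\rm(i)} The function $\sigma$ is entire with divisor $\Theta$. For $\ell\in\Lambda$ we have $\sigma(u+\ell)=\chi(\ell)\sigma(u)\exp L(u+\frac12\ell,\ell)$, where $\chi(\ell)=\pm1$ and $L$ is $\CC$-linear in its first argument.

{\rm(ii)} The series $\sigma(u)$ lies in $\QQ[\mu][[u]]$, is homogeneous of weight $|\lambda|$, and equals $s_\lambda(u)$ at $\mu=0$.

{\rm(iii)} The series $B$ lies in $\QQ[\mu][[z,z']]$, is symmetric, and is homogeneous of weight $-2$.
\end{lemma}

Since $n$ divides the weight of every $\mu_j$, (ii) gives
\begin{equation}\label{cm}
\sigma([\zeta]u)=\zeta^{|\lambda|}\sigma(u).
\end{equation}
The \emph{$\wp$-functions} are the Abelian functions $\wp_{i_1\cdots i_m}=-\partial_{i_1}\cdots\partial_{i_m}\log\sigma$, $m\ge2$.

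We next recall the Szeg\H{o} kernel (\cite[Chapter II]{fa73}, \cite{ra89}). On any compact Riemann surface of genus $g\ge1$, a theta function $\theta$ with characteristic determines line bundles $L_u$ of degree $g-1$ with the following properties. The map $u\mapsto L_u\otimes L_0^{-1}$ is, up to sign, the Abel--Jacobi isomorphism $J\to\mathrm{Pic}^0$. We have $H^0(L_u)=H^1(L_u)=0$ if and only if $\theta(u)\ne0$. In that case
\begin{equation}\label{szego}
\frac{\theta\big(u+\int_{p'}^p\omega\big)}{\theta(u)E(p,p')}
\end{equation}
is a meromorphic section of $L_u\boxtimes(K_C\otimes L_u^{-1})$, whose only singularity is a simple pole of residue $1$ on the diagonal.

For our curve $L_0=\cO((g-1)\infty)$, and therefore $[\zeta]^*L_u=L_{[\zeta^{-1}]u}$. In a suitable trivialization of $L_u$ near $\infty$, the kernel (\ref{szego}) is
\[
S_u(z,z')=\frac{\sigma(u+I(z)-I(z'))}{\sigma(u)\,(z-z')}
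\exp\Big(\frac12\int_{z'}^z\!\int_{z'}^zB(t,t')\,dt\,dt'\Big).
\]
It differs from $1/(z-z')$ by a power series. Let $W_u\subset\CC((z))$ be the space of expansions of the algebraic sections of $L_u$ over $C\setminus\{\infty\}$. Expanding in $z'$, we have
\begin{equation}\label{psi}
S_u(z,z')=\sum_{b\ge1}\psi_b(u;z)\,z'^{\,b-1},\qquad
\psi_b(u;z)=z^{-b}+O(1)\in W_u.
\end{equation}

\begin{lemma}\label{kernel}
Suppose $\sigma(u)\ne0$.

{\rm(i)} We have $\CC((z))=W_u\oplus\CC[[z]]$. With the expansion {\rm(\ref{psi})}, the projection on $W_u$ is $f\mapsto\Res_{t=0}S_u(z,t)f(t)\,dt$.

{\rm(ii)} The series $\psi_1,\dots,\psi_n$ form a basis of $W_u$ over $\CC[x]$.

{\rm(iii)} The series $(z^n-z'^n)S_u(z,z')$ is a sum of $n$ products $f(z)\tilde f(z')$ of power series.

Moreover $\sigma(u)S_u(z,z')$ is entire in $u$, and at a general point of $\Theta$ it is a single product $f(z)\tilde f(z')$ of power series.
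\end{lemma}

\begin{proof}
The decomposition in (i) says that $L_u$ has no cohomology, and the residue sends $t^{-b}$ to $\psi_b$ and $\CC[[t]]$ to $0$. Part (ii) follows by comparing pole orders. The series in (iii) is a power series. Hence the coefficient of each $z'^m$ in $(1-xz'^n)S_u$ is an element of $W_u$ with a pole of order at most $n$, and lies in the span of $\psi_1,\dots,\psi_n$. Finally, for $u\in\Theta$ the kernel $\sigma(u)S_u$ has no pole on the diagonal. It therefore belongs to $H^0(L_u)\otimes H^0(K_C\otimes L_u^{-1})$, which has dimension one for general $u\in\Theta$.
\end{proof}

To obtain Abelian functions from $S_u$, we define
\begin{equation}\label{G}
G_u(z,z')=\int_0^z\!\!\int_0^{z'}\Big(\sum_{i,j=1}^g
\wp_{ij}\big(u+I(t)-I(t')\big)\omega_i(t)\omega_j(t')-B(t,t')\,dt\,dt'\Big),
\end{equation}
where $t$ runs from $0$ to $z$ and $t'$ from $0$ to $z'$. This power series is divisible by $zz'$. By Taylor's formula, each coefficient is a finite linear combination over $\QQ[\mu]$ of $1$ and the $\wp$-functions of $u$. The integrand is the mixed derivative of $\log((t-t')S_u(t,t'))$, so that
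\begin{equation}\label{gauge}
\frac{\exp G_u(z,z')}{z-z'}=f_u(z)\,S_u(z,z')\,\tilde f_u(z')
\end{equation}
for some power series $f_u$, $\tilde f_u$ with constant term $1$.

\section{A matrix of Abelian functions}\label{matrix}

Fix $r\ge1$, and let $u,v^{(1)},\dots,v^{(r)}$ be variables in $\CC^g$. For the two-variable formulae the reader may take $r=1$. In Sections \ref{matrix}--\ref{add1}, the letters $j$ and $k$ denote elements of $\{0,\dots,n-1\}^r$. We write $|j|=j_1+\cdots+j_r$ and $k^*=(n-1-k_1,\dots,n-1-k_r)$, and put
\[
d_j=r(g+n-1)-s|j|,\qquad \cI=\{(j,m):\ |j|\le m<d_j\}.
\]
Since $g+n-1=(n-1)(s+1)/2$, we have
\begin{equation}\label{delta}
d_j-|j|=(s+1)\delta_j,\qquad\text{where}\quad\delta_j=\tfrac12r(n-1)-|j|.
\end{equation}
Thus $j$ occurs in $\cI$ exactly when $\delta_j>0$. In particular, if $j$ and $k$ both occur, then $j\ne k^*$.

\begin{definition}\label{defM}
For $j$ and $k$ occurring in $\cI$, let
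\[
K_{jk}(z,z')=\frac{(z^n-z'^n)^r}{(z-z')\prod_{l=1}^r(\zeta^{j_l}z-\zeta^{k^*_l}z')}
\exp\Big(G_u(z,z')+\sum_{l=1}^rG_{v^{(l)}}(\zeta^{j_l}z,\zeta^{k_l^*}z')\Big).
\]
We denote by $M$ the square matrix indexed by $\cI$ whose entry in row $(j,m)$ and column $(k,m')$ is the coefficient of $z^mz'^{m'}$ in $K_{jk}$.
\end{definition}

The first factor of $K_{jk}$ is a polynomial, because $j_l\ne k_l^*$ for some $l$. Hence the entries of $M$ are polynomials over $\QQ(\zeta)[\mu]$ in the $\wp$-functions of $u,v^{(1)},\dots,v^{(r)}$. For $r=1$ the size of $M$ is $\frac12(s+1)\lfloor n^2/4\rfloor$.

For the proofs we also use the matrix $\widetilde M$ formed in the same way from
\begin{equation}\label{Ktilde}
\widetilde K_{jk}(z,z')=(z^n-z'^n)^rS_u(z,z')\prod_{l=1}^rS_{v^{(l)}}(\zeta^{j_l}z,\zeta^{k_l^*}z').
\end{equation}
Let $R=\CC[[z_0,\dots,z_r]]$. For $h\in R$ we put $h_j(z)=h(z,\zeta^{j_1}z,\dots,\zeta^{j_r}z)$, and we write $[z^m]$ for the coefficient of $z^m$.

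\begin{lemma}\label{interp}
The linear forms $h\mapsto[z^m]h_j$ on $R$, for $(j,m)\in\cI$, are a basis of the span of all the forms $h\mapsto[z^m]h_j$ with $m<d_j$. The same holds with $h_{j^*}$ in place of $h_j$.
\end{lemma}

\begin{proof}
We may treat each $m\ge0$ separately. The number $[z^m]h_j$ is the value at $(\zeta^{j_1},\dots,\zeta^{j_r})$ of an arbitrary polynomial of degree at most $m$ in $t_1,\dots,t_r$. Use the Newton basis $\prod_l\prod_{0\le i<a_l}(t_l-\zeta^i)$, $|a|\le m$. Its members with some $a_l\ge n$ vanish at all our points. The values of the others at the points with $|j|\le m$ form an invertible triangular matrix. So the values at the points with $|j|\le m$ are independent, and determine the values at all the points.

The set of $j$ with $m<d_j$ is defined by an upper bound on $|j|$. It is therefore contained in the set $|j|\le m$ or contains it, and the assertion follows in both cases. For $h_{j^*}$, replace $\zeta^i$ by $\zeta^{n-1-i}$.
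\end{proof}

\begin{lemma}\label{same}
We have $\det M=\det\widetilde M$, and this function is homogeneous of weight $-rn^r|\lambda|$.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset R$ be the ideal of those $h$ with $h_j=O(z^{d_j})$ for all $j$. By Lemma \ref{interp}, the forms indexed by $\cI$ are coordinates on $R/\mathfrak a$. Expand
\[
(z_0^n-z'^n)^rS_u(z_0,z')\prod_lS_{v^{(l)}}(z_l,\zeta^{k_l^*}z')
\]
as a power series in $z_0,\dots,z_r$ over $\CC((z'))$, and let $h\in R$ be the coefficient of $z'^{m'}$. Column $(k,m')$ of $\widetilde M$ is the coordinate vector of $h$. If each kernel is multiplied by a power series in its first variable with constant term $1$, then all these $h$ are multiplied by one element of $R$ with constant term $1$. This acts unipotently on $R/\mathfrak a$, so the determinant does not change. The same argument applies to the rows and the second variable, by the second part of Lemma \ref{interp}. Now (\ref{gauge}) gives $\det M=\det\widetilde M$.

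The entry of $M$ at $(j,m)$, $(k,m')$ has weight $r(n-1)-1-m-m'$. For fixed $j$, the mean of $r(n-1)-1-2m$ over $|j|\le m<d_j$ is $-(s-1)\delta_j$. By (\ref{delta}) and the symmetry $\delta_{j^*}=-\delta_j$, the weight of $\det M$ is
\[
-(s^2-1)\sum_{\delta_j>0}\delta_j^2
=-(s^2-1)\cdot\frac{n^r}2\cdot\frac{r(n^2-1)}{12}=-rn^r|\lambda|.\qedhere
\]
\end{proof}

\section{Zeros and poles of the determinant}\label{zeros}

In the next two lemmas we suppose that $\sigma(u)$ and the $\sigma(v^{(l)})$ are non-zero. Consider the space $\cV=\bigoplus_j\CC((z))$ and its subspaces
\[
\cV_0=\big\{(z^{-rn}h_j)_j:\ h\in R\big\},\qquad
\cV_1=\bigoplus_jz^{d_j-rn}\CC[[z]].
\]
Let $\cW\subset\cV$ be spanned by the vectors
\[
\Big(f_0(z)\prod_{l=1}^rf_l(\zeta^{j_l}z)\Big)_j,\qquad f_0\in W_u,\quad f_l\in W_{v^{(l)}}.
\]

\begin{lemma}\label{reduce}
The kernel and cokernel of $\widetilde M$ are isomorphic to those of the natural map $\Phi:\cW\to\cV/\cV_1$.
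\end{lemma}

\begin{proof}
{\bf Step 1.} For $b\in\{1,\dots,n\}^r$, put $\Psi_b=\big(\prod_l\psi_{b_l}(v^{(l)};\zeta^{j_l}z)\big)_j$. The leading coefficients of these vectors form a tensor power of an invertible Vandermonde matrix, so the $\Psi_b$ are a basis of $\cV$ over $\CC((z))$. Lemma \ref{kernel}(ii) gives
\begin{equation}\label{Wtensor}
\cW=\bigoplus_bW_u\Psi_b\cong W_u\otimes_{\CC[x]}W_{v^{(1)}}\otimes_{\CC[x]}\cdots\otimes_{\CC[x]}W_{v^{(r)}}.
\end{equation}
The series $z^n\psi_1,\dots,z^n\psi_n$ are a basis of $\CC[[z]]$ over $\CC[[z^n]]$, so $\cV_0=\bigoplus_b\CC[[z]]\Psi_b$. Hence $\cV=\cW\oplus\cV_0$. Let $\Pi$ be the projection on $\cW$.

\smallskip\noindent
{\bf Step 2.} We write $\Pi$ as a residue. For $\varphi=(\varphi_j)\in\cV$ and $h\in R$, put
\[
\langle\varphi,h\rangle=n^{-r}\sum_j\zeta^{|j|}\Res_{t=0}\,t^r\varphi_j(t)h_j(t)\,dt.
\]
Expanded as in (\ref{psi}),
\[
H=\Big((1-z^{-n}z_0^n)^r\,S_u(z,z_0)\prod_lS_{v^{(l)}}(\zeta^{j_l}z,z_l)\Big)_j
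\]
is a power series in $z_0,\dots,z_r$ with coefficients in $\cW$. So $\langle\varphi,H\rangle$ is a finite sum of elements of $\cW$. We claim that
\begin{equation}\label{proj}
\Pi\varphi=\langle\varphi,H\rangle.
\end{equation}
Let $1\le b\le n$. By Lemma \ref{kernel}(i), the coefficient of $t^{np}$ in $t\,\psi_b(v;t)S_v(z,t)$ is the projection of $x^p\psi_b$ on $W_v$. This is $x^p\psi_b$ for $p\ge0$ and zero for $p<0$. Therefore
\[
\frac1n\sum_{i=0}^{n-1}\zeta^it\,\psi_b(v;\zeta^it)\,S_v(z,\zeta^it)=\frac{\psi_b(v;z)}{1-z^{-n}t^n}.
\]
Applying this once for each $l$, we get
\[
\langle f\Psi_b,H\rangle=\Big(\Res_{t=0}S_u(z,t)f(t)\,dt\Big)\Psi_b
\qquad\big(f\in\CC((z)),\ b\in\{1,\dots,n\}^r\big),
\]
which proves (\ref{proj}).

It follows that $\cV_0$ is the annihilator of $R$. Indeed, a vector which annihilates $R$ is killed by $\Pi$. Conversely, in the pairing of $(z^{-rn})_j$ with a monomial $z_0^{a_0}\cdots z_r^{a_r}$, the sum over $j$ vanishes unless $a_l\equiv-1\pmod n$ for all $l\ge1$. In that case $r-rn+\sum a_l\ge0$ and the residue vanishes. Since $R$ is a ring, $\langle\cV_0,R\rangle=0$.

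\smallskip\noindent
{\bf Step 3.} The kernel $\cW\cap\cV_1$ and the cokernel $\cV/(\cW+\cV_1)$ of $\Phi$ are also those of $\Pi-1:\cV_1\to\cV_0$. This map is $-1$ on $\cV_0\cap\cV_1$, so we may replace it by
\begin{equation}\label{finite}
\Pi-1:\ \cV_1/(\cV_0\cap\cV_1)\longrightarrow\cV_0/(\cV_0\cap\cV_1).
\end{equation}
By Lemma \ref{interp}, the forms $\varphi\mapsto[z^m](z^{rn}\varphi_j)$, $(j,m)\in\cI$, are coordinates on the target.

By Step 2 the source embeds in the dual of $R$. Since $r+d_{k^*}-rn=-d_k$, its image is spanned by the forms $[z^{m'}]h_{k^*}$ with $m'<d_k$. Lemma \ref{interp} thus gives a basis $\varphi^{k,m'}$, $(k,m')\in\cI$, of the source, where $\varphi^{k,m'}$ is the monomial in component $k^*$ such that $\langle\varphi^{k,m'},h\rangle=[z^{m'}]h_{k^*}$.

If $j$ occurs in $\cI$, then $j\ne k^*$ and component $j$ of $\varphi^{k,m'}$ is zero. By (\ref{proj}), component $j$ of $(\Pi-1)\varphi^{k,m'}$ is then $z^{-rn}[z'^{m'}]\widetilde K_{jk}$. So $\widetilde M$ is the matrix of (\ref{finite}).
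\end{proof}

The numbers $d_j$ were chosen for the sake of the next lemma. Put
\[
\sigma_j=\sigma\big(u+[\zeta^{j_1}]v^{(1)}+\cdots+[\zeta^{j_r}]v^{(r)}\big).
\]

\begin{lemma}\label{vanish}
If no $\sigma_j$ vanishes, then $\det M\ne0$. If exactly one $\sigma_j$ vanishes, then $\det M=0$.
\end{lemma}

\begin{proof}
Let $A$ be the coordinate ring of $C\setminus\{\infty\}$. For $v=v^{(l)}$, the module $N=A\otimes_{\CC[x]}W_v$ is invertible over
\[
A\otimes_{\CC[x]}A=A[y']\Big/\prod_{i=0}^{n-1}(y'-\zeta^{-si}y).
\]
We filter it by $N_p=\prod_{i<p}(y'-\zeta^{-si}y)\,N$, $0\le p\le n$. The evaluation $a\otimes f\mapsto a(z)f(\zeta^iz)$ sends $y'$ to $\zeta^{-si}y$, so it kills $N_p$ for $i<p$. For $i=p$ it sends $\prod_{i<p}(y'-\zeta^{-si}y)$ to a non-zero constant times $y^p$, since $s$ is prime to $n$. It therefore identifies $N_p/N_{p+1}$ with $y^p$ times the module of sections of $[\zeta^p]^*L_v$ over $C\setminus\{\infty\}$.

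By (\ref{Wtensor}), $\cW$ is the tensor product over $A$ of $W_u$ and these $r$ modules $N$. All the graded pieces are projective over $A$, so $\cW$ inherits a filtration indexed by $j$ in lexicographic order. Elements of step $j$ have zero components before $j$. Component $j$ identifies the graded piece with $y^{|j|}W^{(j)}$, where $W^{(j)}$ is the space of expansions of the sections of $L_u\otimes\bigotimes_l[\zeta^{j_l}]^*L_{v^{(l)}}$ over $C\setminus\{\infty\}$.

Thus $\Phi$ is block triangular. We have $d_j-rn=r(g-1)-s|j|$, and $y$ has a pole of order $s$. After division by $y^{|j|}$, the diagonal block $j$ becomes
\[
W^{(j)}\longrightarrow\CC((z))/z^{r(g-1)}\CC[[z]].
\]
Its kernel and cokernel are $H^0$ and $H^1$ of the line bundle
\[
L_u\otimes\bigotimes_l\big([\zeta^{j_l}]^*L_{v^{(l)}}\otimes L_0^{-1}\big)
=L_{u+\sum_l[\zeta^{-j_l}]v^{(l)}}.
\]
Both vanish if $\sigma_{-j}\ne0$, and both are non-zero otherwise, where $-j$ is taken modulo $n$. If all the blocks are bijective, so is $\Phi$. If all but one are bijective, then $\Phi$ has the kernel and cokernel of the remaining block. We conclude by Lemmas \ref{reduce} and \ref{same}.
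\end{proof}

\begin{lemma}\label{poles}
The function $\det M$ has a pole of order at most $n^r$ along each of the divisors $\sigma(u)=0$ and $\sigma(v^{(l)})=0$, and no other pole.
\end{lemma}

\begin{proof}
The entries of $\widetilde M$ have at most simple poles on these divisors and are holomorphic elsewhere. Take a general point of one of them, and multiply (\ref{Ktilde}) by the $\sigma$ which vanishes there. By Lemma \ref{kernel}, the corresponding kernel becomes a single product. Each of the other $r$ kernels, taken with one factor $z^n-z'^n$, is a sum of $n$ products. The result is a sum of $n^r$ terms, each a function of $(j,z)$ times a function of $(k,z')$. So the polar part of $\widetilde M$ has rank at most $n^r$, and the bound follows by expanding the determinant.
\end{proof}

\section{The first main addition theorem}\label{add1}

\begin{theorem}\label{main1}
Let $n,s\ge2$ be coprime and let $r\ge1$. There is a non-zero constant $c\in\QQ(\zeta)$, depending only on $n$, $s$ and $r$, such that for every non-singular curve {\rm(\ref{curve})} we have, on $J^{r+1}$,
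\begin{equation}\label{mainformula}
c\ \frac{\displaystyle\prod_{j_1,\dots,j_r=0}^{n-1}
\sigma\big(u+[\zeta^{j_1}]v^{(1)}+\cdots+[\zeta^{j_r}]v^{(r)}\big)}
{\big(\sigma(u)\,\sigma(v^{(1)})\cdots\sigma(v^{(r)})\big)^{n^r}}=\det M.
\end{equation}
Here $M$ is the matrix of Definition {\rm\ref{defM}}, whose entries are polynomials in the $\wp$-functions and the coefficients of the curve.
\end{theorem}

\begin{proof}
Let $F$ be the quotient on the left. It is periodic in $u$, by Lemma \ref{known}(i) and $\sum_i[\zeta^i]=0$. By (\ref{cm}), exchanging $u$ and $v^{(l)}$ multiplies $F$ by a constant, so $F$ is periodic in every variable.

The $n^r$ divisors $\sigma_j=0$ on $J^{r+1}$ are reduced and irreducible. They are distinct, because $\Theta$ is preserved by no non-zero translation and the maps $[\zeta^i]$ are distinct. By Lemma \ref{vanish}, $\det M$ vanishes on each of them, but not identically. By Lemma \ref{poles}, $\det M/F$ is then holomorphic on $J^{r+1}$. It is therefore a non-zero number $c(\mu)$.

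Multiply $c(\mu)F=\det M$ by a large power of $\sigma(u)\prod_l\sigma(v^{(l)})$. We obtain $c(\mu)F_1=F_2$, where $F_1$ and $F_2$ are power series in $u$ and the $v^{(l)}$ over $\QQ(\zeta)[\mu]$. Since $F$ has weight $-rn^r|\lambda|$, Lemma \ref{same} shows that they are homogeneous of the same weight. By Lemma \ref{known}(ii), $F_1$ is not zero at $\mu=0$. So some monomial in $u$ and the $v^{(l)}$ has a non-zero coefficient of weight $0$ in $F_1$. Its coefficient in $F_2$ has weight $0$ as well. Both coefficients lie in $\QQ(\zeta)$, and $c(\mu)$ is their ratio.
\end{proof}

\begin{remark}\label{schur}
The identity $cF_1=F_2$ is polynomial in $\mu$, so it also holds at $\mu=0$. Hence $c$ is found by one evaluation with $\sigma=s_\lambda$.
\end{remark}

\begin{remark}
The three-term formulae of \cite{eemop} and \cite{en11} have the left hand side of (\ref{mainformula}) with $(n,s,r)=(3,4,1)$ and $(3,5,1)$. The four-term formula of \cite{eeo11} and the five-term formula of \cite{emo11} fall under $(4,3,1)$ and $(5,2,1)$, after $x$ and $y$ are interchanged. The three-term three-variable formula of \cite{eeo11} is not a special case; the case $(3,4,2)$ gives a product of three such expressions.
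\end{remark}

\section{Purely trigonal curves}\label{pure}

We now take $r=1$, write $v=v^{(1)}$, and determine $c$ for $n=3$. The hyperelliptic case needs no extra work and is included.

\begin{cor}\label{cor}
For $n=3$, formula {\rm(\ref{trig})} holds. For $n=2$ we have
\[
\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}
=(-1)^{\lceil g/2\rceil}\det\big[e_{ab}\big]_{a,b=1}^g,
\]
where now $\sum e_{ab}z^az'^b=\exp\big(G_u(z,z')+G_v(z,-z')\big)$.
\end{cor}

\begin{proof}
{\bf Step 1.} Only $j=0$ occurs in $\cI$. In both cases $e_{00}=1$, and $e_{a0}=e_{0a}=0$ for $a>0$. For $n=2$ we have $M=[e_{ab}]_{a,b=0}^g$, so row and column $0$ can be deleted. For $n=3$ we have $K_{00}=(z-\zeta z')\sum e_{ab}z^az'^b$, and
\[
M=\big[e_{a-1,b}-\zeta e_{a,b-1}\big]_{a,b=0}^{g+1}.
\]
Row $0$ is $(0,-\zeta,0,\dots,0)$ and column $0$ is $(0,1,0,\dots,0)$. Hence
\[
\det M=\zeta\det\big[e_{a,b+1}-\zeta e_{a+1,b}\big]_{a,b=1}^g.
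\]

\noindent
{\bf Step 2.} To find $c$, put $\mu=0$, as Remark \ref{schur} allows. Then $B=0$, and adding $I(z)-I(z')$ to $v$ adds $z^m-z'^m$ to each power sum $p_m$ on which $s_\lambda$ depends. The expansion in skew Schur functions \cite[I.5]{ma95} gives
\[
S_v(z,z')=\frac1{z-z'}+\sum_{a,b=0}^{g-1}T_{ab}\,z^a(-z')^b,\qquad
T_{ab}=\frac{s_{\lambda/(a|b)}(v)}{s_\lambda(v)},
\]
in Frobenius notation. Let $u=(u_1,0,\dots,0)$ and $u_1\to\infty$. Since $s_\lambda(u)$ is a non-zero multiple of $u_1^{|\lambda|}$, we have $S_u\to1/(z-z')$ and $F\to s_\lambda(v)^{-n}$. So $c=s_\lambda(v)^nD(T)$, where $D(T)$ is the determinant of the coefficients of $z^mz'^{m'}$, $0\le m,m'<d_0$, in
\begin{equation}\label{limit}
\frac{z^n-z'^n}{z-z'}\Big(\frac1{z-\zeta^{-1}z'}+\sum_{a,b}T_{ab}\,z^a(-\zeta^{-1}z')^b\Big).
\end{equation}

For an arbitrary $g\times g$ matrix $T$, this coefficient matrix has the form $M_0+M_1\,\mathrm{diag}(T,\dots,T)\,M_2$, with $n$ copies of $T$ and constant matrices $M_i$. By the Cauchy--Binet formula, $D(T)$ is a fixed linear combination of products of $n$ minors of $T$, the empty minor being $1$.

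By the Jacobi--Trudi formula, the $s_{\lambda/\nu}$ are the maximal minors of one matrix. They therefore satisfy the Pl\"ucker relations in Giambelli's form: the minor of our $T$ with rows $a_1,\dots,a_p$ and columns $b_1,\dots,b_p$ is $s_{\lambda/\nu}(v)/s_\lambda(v)$, where $\nu=(a_1,\dots,a_p|b_1,\dots,b_p)$. As $v\to0$, $s_{\lambda/\nu}(v)$ tends to $1$ if $\nu=\lambda$, and to $0$ otherwise. Thus $c$ is the coefficient, in the linear combination above, of the $n$-th power of the minor belonging to $\lambda$.

Let $\rho$ be the number of Frobenius coordinates $a$ of $\lambda$. Take for $T$ the matrix with $T_{aa}=t$ for these $a$, and all other entries zero. Only the minor belonging to $\lambda$ has degree $\rho$ in $t$. So $c$ is the coefficient of $t^{n\rho}$ in $D(T)$.

\smallskip\noindent
{\bf Step 3.} For $n=3$ the Frobenius coordinates are $a=s-2,s-5,\dots$, and (\ref{limit}) becomes
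\[
z-\zeta z'+t\,(z^2+zz'+z'^2)\sum_a(-\zeta^2)^az^az'^a.
\]
The terms in $t$ fill disjoint diagonal blocks with indices $\{a,a+1,a+2\}$ and determinants $(-1)^{a+1}t^3$. If $s\equiv2\pmod3$, these blocks cover all the indices. If $s\equiv1\pmod3$, they leave the indices $\{0,1\}$, whose block has determinant $\zeta$. In both cases $\sum(a+1)=\lfloor s(s+1)/6\rfloor$. Hence $c=(-1)^{\lfloor s(s+1)/6\rfloor}\zeta^{1-g}$, and Step 1 gives (\ref{trig}).

For $n=2$ we have $a=g-1,g-3,\dots$, and (\ref{limit}) is $1+t(z+z')\sum_az^az'^a$. There are $\lceil g/2\rceil$ blocks of determinant $-t^2$, and a remaining entry $1$ if $g$ is even. So $c=(-1)^{\lceil g/2\rceil}$.
\end{proof}

\begin{remark}
For the curve of \cite{eemop}, (\ref{trig}) is the negative of a $3\times3$ determinant. In every genus the first entry of the matrix is
\[
e_{12}-\zeta e_{21}=\tfrac12\zeta^2\big(\wp_{111}(u)+\wp_{111}(v)\big)
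+\tfrac12(1-\zeta)\big(\wp_{12}(u)-\wp_{12}(v)\big).
\]
For $g=1$ the terms $\wp_{12}$ are absent and the factor in (\ref{trig}) is $-\zeta$, so we recover (\ref{three}).
\end{remark}

\section{The second main addition theorem}\label{add2}

In this section $C$ is any compact Riemann surface of genus $g\ge1$, $\theta$ is its Riemann theta function, and $S_u(p,p')$ is the kernel (\ref{szego}). Let $\Gamma$ be a group of $n$ automorphisms of $C$. It acts on $J$ and on $\CC^g$ by pull-back, and preserves the Hermitian form of $\theta$. Consequently the Hermitian form of the theta quotient
\[
\frac{\prod_{\gamma\in\Gamma^r}\theta\big(u+\sum_l\gamma_l^*v^{(l)}\big)}
{\big(\theta(u)\prod_l\theta(v^{(l)})\big)^{n^r}}
\]
consists of cross terms only. These vanish exactly when $\sum_{\alpha\in\Gamma}\alpha^*=0$, that is, when $C/\Gamma\cong\PP^1$. Otherwise no exponential factor can make the quotient periodic. We therefore suppose that $C/\Gamma\cong\PP^1$, and write $x:C\to\PP^1$ for the quotient map and $D_\infty$ for its polar divisor.

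Order the elements of $\Gamma$ in any way, and for $\alpha\in\Gamma$ put
\[
B_\alpha=\sum_{\beta<\alpha}\ \sum_{p\,:\,\beta p=\alpha p}p.
\]
Let $c_\gamma\in\CC^g$, $\gamma\in\Gamma^r$, be arbitrary vectors; they may all be zero. Choose effective divisors $P_\gamma$ and $Q_\gamma$ such that
\begin{equation}\label{PQ}
L_{c_\gamma}\cong L_0(Q_\gamma-P_\gamma)\otimes\bigotimes_{l=1}^r(\gamma_l^*L_0)(D_\infty-B_{\gamma_l}).
\end{equation}
We require all the points of all these divisors to be simple and to lie in distinct unramified fibres of $x$, other than $D_\infty$. This is possible, since every divisor class is a difference of two very ample classes, of which we take general members. Lifts to the universal cover and local parameters are fixed at all the points of these fibres.

\begin{theorem}\label{main2}
Form the matrix with rows $(\gamma,p)$, $p\in P_\gamma$, columns $(\gamma',p')$, $p'\in Q_{\gamma'}$, and entries
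\begin{equation}\label{entry}
\big(x(p)-x(p')\big)^r\,S_u(p,p')\prod_{l=1}^rS_{v^{(l)}}(\gamma_lp,\gamma'_lp').
\end{equation}
This matrix is square, and its determinant equals
\[
e^{\phi}\ \frac{\prod_{\gamma\in\Gamma^r}\theta\big(u+\gamma_1^*v^{(1)}+\cdots+\gamma_r^*v^{(r)}+c_\gamma\big)}
{\big(\theta(u)\,\theta(v^{(1)})\cdots\theta(v^{(r)})\big)^{n^r}},
\]
where $\phi$ is a polynomial of degree at most two in $u,v^{(1)},\dots,v^{(r)}$.
\end{theorem}

\begin{proof}
We first work where the denominator is non-zero.

\smallskip\noindent
{\bf Step 1.} For $v=v^{(l)}$ the bundle $x_*L_v$ has no cohomology, so it is $\cO(-1)^{\oplus n}$. Hence
\[
x^*x_*\big(L_v(D_\infty)\big)=V_v\otimes\cO_C,\qquad V_v=H^0\big(L_v(D_\infty)\big).
\]
Pull-back of sections gives a map $V_v\otimes\cO_C\to(\alpha^*L_v)(D_\infty)$ for each $\alpha\in\Gamma$. Away from the ramification points, the sum of these maps is an isomorphism. Filter $V_v\otimes\cO_C$ by the common kernels of the maps with index less than $\alpha$.

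Near a point $p$ of ramification index $e$, with a suitable local parameter $t$, our bundle is a direct sum of modules $\cO[t']/(t'^e-t^e)$, one for each point of the fibre. The $e$ elements of $\Gamma$ which send $p$ to a given point induce the $e$ evaluations $t'=\epsilon t$, $\epsilon^e=1$. As in Lemma \ref{vanish}, the image of step $\alpha$ is generated by $t^i$, where $i$ is the number of $\beta<\alpha$ with $\beta p=\alpha p$. So the graded pieces are the bundles $(\alpha^*L_v)(D_\infty-B_\alpha)$.

\smallskip\noindent
{\bf Step 2.} The bundle $\cE=L_u\otimes V_{v^{(1)}}\otimes\cdots\otimes V_{v^{(r)}}$ has no cohomology. It has a lexicographic filtration indexed by $\Gamma^r$, and away from the ramification it splits into line bundles indexed by $\Gamma^r$. Let $\cE^+$ be obtained by twisting summand $\gamma$ by $Q_\gamma$, and let $\cE'\subset\cE^+$ be obtained by twisting it by $Q_\gamma-P_\gamma$. By (\ref{PQ}), the graded pieces of $\cE'$ are
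\begin{equation}\label{pieces}
L_{u+\sum_l\gamma_l^*v^{(l)}+c_\gamma},\qquad\gamma\in\Gamma^r.
\end{equation}
So $\cE'$ and $\cE$ both have Euler characteristic $0$, and $\sum\deg P_\gamma=\sum\deg Q_\gamma$.

We have $H^1(\cE^+)=0$ and $h^0(\cE^+)=\sum\deg Q_\gamma$. Let $p'\in Q_{\gamma'}$. The section $(x-x(p'))S_{v^{(l)}}(\,\cdot\,,\gamma'_lp')$ belongs to $V_{v^{(l)}}$, and on the fibre through $p'$ it is non-zero exactly at $\gamma_l'p'$. The tensor product of these $r$ sections with $S_u(\,\cdot\,,p')$ thus has a single simple pole, at $p'$ in summand $\gamma'$. These products form a basis of $H^0(\cE^+)$, and (\ref{entry}) is the value of component $\gamma$ at $p$. Hence our matrix is the middle map in
\[
0\to H^0(\cE')\to H^0(\cE^+)\to H^0(\cE^+/\cE')\to H^1(\cE')\to0.
\]

\noindent
{\bf Step 3.} The construction is holomorphic in $u$ and the $v^{(l)}$. So our determinant represents the canonical section of the determinant of cohomology of $\cE'$. This section is multiplicative in exact sequences of bundles of Euler characteristic zero \cite{km76}, and for the family $L_u$ its divisor is that of $\theta(u)$. By (\ref{pieces}), the determinant and the theta quotient in the statement have the same divisor where the denominator is non-zero.

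A translation by a period multiplies the rows and columns of the matrix by constants. The ratio of the determinant to the theta quotient is therefore a meromorphic theta function with zero Hermitian form. Its divisor is a combination of the $r+1$ irreducible divisors $\theta(u)=0$ and $\theta(v^{(l)})=0$. Their Hermitian forms are linearly independent, so this divisor is zero. A theta function with neither zeros nor poles is the exponential of a polynomial of degree at most two.
\end{proof}

\section{An obstruction for the two-term formula}\label{twoterm}

Let $C$ be any non-singular curve with a point $\infty$ such that $(2g-2)\infty$ is canonical, for example the general $(3,4)$-curve. Put $U=J\setminus\Theta$. Let $\mathcal P$ be the Poincar\'e bundle on $C\times J$, trivial on $\{\infty\}\times J$, and let $\pi$ denote any projection which forgets this first factor $C$. The sheaf
\[
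\cH=R^1\pi_*\big(\mathcal P\otimes\cO((g-1)\infty)\big)
\]
is supported on $\Theta$, and its fibres are the spaces $H^1(L_u)$.

Any function is a $1\times1$ determinant, so a statement of non-existence must say something about the cokernel. Lemmas \ref{reduce} and \ref{vanish} show that the cokernel of our matrix is built from the spaces $H^1$ attached to the factors of the numerator. We ask for this property for $\sigma(u+v)\sigma(u-v)$.

\begin{theorem}\label{nogo}
Let $g\ge3$, and let $\epsilon_1,\epsilon_2$ be signs. Suppose that some square matrix of regular functions on $U\times U$ has as its cokernel an extension, in either order, of the pull-backs of $\cH$ by
\[
(u,v)\mapsto\epsilon_1(u+v)\qquad\text{and}\qquad(u,v)\mapsto\epsilon_2(u-v).
\]
Then the Ceresa cycle $[C]-[-1]^*[C]$, with base point $\infty$, is torsion in the Chow group of $J$. In particular, there is no such matrix for $y^3=x^4+x^2+1$.
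\end{theorem}

\begin{proof}
All Chow groups have rational coefficients. Since $(g-1)\infty$ is half a canonical divisor, Grothendieck--Riemann--Roch gives $\mathrm{ch}_2(\cH)=-\frac16\pi_*(c_1(\mathcal P)^3)$. Let $a$ and $b$ be the two pull-backs of $c_1(\mathcal P)$ to $C\times J\times J$. The matrix is injective, as its cokernel is a torsion sheaf, so the class of the cokernel in the Grothendieck group is zero. The two maps in the statement are flat. Hence
\[
Z=\epsilon_1\pi_*\big((a+b)^3\big)+\epsilon_2\pi_*\big((a-b)^3\big)\in\mathrm{CH}^2(J\times J)
\]
vanishes on $U\times U$.

It follows that $Z$ is pushed forward from divisor classes on $X\times J$ and $J\times X$, where $X=\mathrm{Sym}^{g-1}C$. The Albanese variety of $X$ is $J$, so a divisor class on $X\times J$ is the sum of a pull-back from $X$ and a pull-back from $J\times J$. Thus
\begin{equation}\label{boundary}
Z=\mathrm{pr}_1^*Z_1+\mathrm{pr}_2^*Z_2+D_1\cdot\mathrm{pr}_1^*\Theta+D_2\cdot\mathrm{pr}_2^*\Theta,
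\end{equation}
with $Z_i\in\mathrm{CH}^2(J)$ and divisor classes $D_i$ on $J\times J$.

Say that a class has type $(i,i')$ if $([m]\times[m'])^*$ multiplies it by $m^im'^{i'}$ for all $m,m'$. Every term of (\ref{boundary}) is a sum of classes of pure type \cite{be86}. Divisor classes have types $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$ and $(0,2)$. The class $\mathrm{pr}_1^*\Theta$ has type $(2,0)$, because $\Theta$ is symmetric. The parts of $Z$ of types $(1,2)$ and $(2,1)$ are
\[
3(\epsilon_1+\epsilon_2)\,\pi_*(ab^2)\qquad\text{and}\qquad3(\epsilon_1-\epsilon_2)\,\pi_*(a^2b),
\]
and one of the two coefficients is non-zero. Comparing with (\ref{boundary}), and exchanging the factors if necessary, we get
\[
\pi_*(ab^2)=\mathrm{pr}_1^*\xi\cdot\mathrm{pr}_2^*\Theta
\qquad\text{for some }\xi\in\mathrm{Pic}^0(J)\otimes\QQ.
\]

Restrict this to $J\times C$ and push it forward to $J$. The right hand side gives $g\xi$. On $C\times C$ the class $b$ becomes $\pm(\Delta-\infty\times C-C\times\infty)$, where $\Delta$ is the diagonal. Its square is $-2g\,[(\infty,\infty)]$, since $K_C=(2g-2)\infty$. As $a$ vanishes on $\{\infty\}\times J$, the left hand side gives $0$. So $\xi=0$ and $\pi_*(ab^2)=0$.

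Replacing $v$ by $v+v'$, we obtain $\pi_*(abb')=0$ on $J^3$, where $b'$ is the third pull-back of $c_1(\mathcal P)$. Number the factors of $C\times C^3$ from $0$ to $3$. Up to sign, the restriction of this class to $C^3$ is
\[
\pi_*\prod_{i=1}^3\big([p_0=p_i]-[p_i=\infty]\big),
\]
because $[p_0=\infty]$ annihilates itself and each of the three factors. This is the modified diagonal cycle of Gross and Schoen. By Zhang \cite[Theorem 1.5.5]{zh10}, it vanishes if and only if the Ceresa cycle is torsion. Laga and Shnidman \cite[Section 2]{ls23} have proved that the Ceresa cycle of $y^3=x^4+x^2+1$ has infinite order.
\end{proof}

\begin{remark}
For a hyperelliptic curve the Ceresa cycle is zero, in agreement with Corollary \ref{cor}. Theorem \ref{nogo} does not exclude a Pfaffian, whose cokernel would have rank two along each of the two divisors.
\end{remark}

\end{document}
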